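\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cI}{\mathcal I}
\newcommand{\I}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Confinement for long-range random walks]
{The confinement threshold for long-range random walks among Bernoulli obstacles}
\author{Claude}
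\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the scaling limit of the range of a random walk on $\Z^d$ with jump rates
$J(z)\sim|z|^{-d-\alpha}$, conditioned under the annealed law to survive among Bernoulli obstacles.
All $d\ge1$ and $\alpha>0$ are covered. The range always fills the Donsker--Varadhan ball. It is
confined to that ball if and only if $\alpha>\min\{d,1+d/2\}$ or $d=\alpha=2$. In all other cases,
which include walks of finite variance, the ball is surrounded by a Poisson cloud with an explicit
intensity. Below the threshold the maximal displacement has a new exponent and a Fr\'echet limit law.
The main tool is a one-jump formula for the ground state, obtained from the strong Markov property
and the L\'evy system.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $d\ge1$ and $\alpha>0$. Let $X=\{X_t\}_{t\ge0}$ be the continuous time random walk on $\Z^d$
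with generator
\[
\mathcal Lf(x)=\sum_{z\in\Z^d}\big(f(x+z)-f(x)\big)J(z).
\]
We write $\PP_x$ and $\EE_x$ for its law and expectation when $X_0=x$, and
$\cR_t=\{X_s:0\le s\le t\}$ for its range. Our aim is to find the shape of $\cR_t$, for large $t$,
under the measure
\begin{equation}\label{mu}
d\mu_t=\frac1{Z_t}\,e^{-\kappa|\cR_t|}\,d\PP_0,\qquad Z_t=\EE_0\big[e^{-\kappa|\cR_t|}\big],
\end{equation}
where $\kappa>0$ is fixed.

The measure $\mu_t$ is a basic model of a self-attracting polymer. It also describes diffusion among
traps. Indeed, let each site be an obstacle, independently, with probability $q=1-e^{-\kappa}$. Then
$Z_t$ is the averaged probability of meeting no obstacle up to time $t$, and $\mu_t$ is the
\emph{annealed} law of the surviving walk.

The jump rates are subject to the following standing condition.

\medskip
\noindent\textbf{Assumption (J)}
\begin{itemize}
\item[]\emph{The function $J:\Z^d\to[0,\infty)$ is invariant under permutations and sign changes of
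the coordinates, $J(0)=0$, and $|z|^{d+\alpha}J(z)\to1$ as $|z|\to\infty$.}
\end{itemize}
\medskip

The logarithmic asymptotics of the annealed survival probability go back to Donsker and Varadhan
\cite{DV75,DV79}. Their theorems already cover symmetric stable processes and walks attracted to them;
see also \^Okura \cite{Ok}. The optimal strategy is to clear a ball of obstacles and to stay in it. The
assertion that the conditioned path really stays in such a ball is called the \emph{confinement
property}. For Brownian motion it is due to Schmock \cite{Sc} when $d=1$, to Sznitman \cite{Sz91} when
$d=2$, and to Povel \cite{Po} when $d\ge3$. Bolthausen \cite{Bo} proved it for the planar simple
random walk, showed that the range fills the ball, and conjectured the same picture in higher
dimensions. The filling of the ball for $d\ge3$ was proved by Berestycki and Cerf \cite{BC} and by
Ding, Fukushima, Sun and Xu \cite{DFSX}. For processes with long jumps, later work has concentrated on
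survival probabilities. Kaleta and Pietruska-Pa{\l}uba \cite{KP} and Wang \cite{Wa} studied their
quenched asymptotics, and Kwa\'snicki, Mariano, Panzo and Wang \cite{KMPW} found their exponential rate
for deterministic killing. As far as we know, \emph{the question whether the confinement property
holds for walks with polynomial tails has remained open}. Large deviation theory does not decide it,
since a long jump has only a polynomial cost. We answer it here for every $d$ and $\alpha$.

The statements require some notation. Put $\beta=\alpha\wedge2$ and, for $r\ge1$,
\[
\Phi(r)=r^\beta\quad\text{if }\alpha\ne2,\qquad \Phi(r)=\frac{r^2}{1+\log r}\quad\text{if }\alpha=2 .
\]
Let $\psi(\xi)=\sum_zJ(z)(1-\cos\xi\cdot z)$. The limit
\begin{equation}\label{sigma}
\sigma=\lim_{\xi\to0}\Phi(1/|\xi|)\,\psi(\xi)\in(0,\infty)
\end{equation}
exists. This follows from a Riemann sum approximation when $\alpha<2$, and from Taylor's formula and
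the lattice symmetries when $\alpha\ge2$. Consider the variational problem
\begin{equation}\label{var}
c_*=\inf_{\|f\|_{L^2(\R^d)}=1}\Big\{\cE_*(f)+\kappa\,|\{f\ne0\}|\Big\},\qquad
\cE_*(f)=\frac{\sigma}{(2\pi)^d}\int_{\R^d}|\xi|^\beta|\hat f(\xi)|^2\,d\xi .
\end{equation}
We use the Faber--Krahn inequality, with its equality case, in the following form. There is a unique
$\varrho>0$ such that the non-negative minimizers in \eqref{var} are exactly the translates of $f_*$,
the normalized Dirichlet ground state of $\sigma(-\Delta)^{\beta/2}$ in $B(0,\varrho)$. For $\beta=2$
see \cite{BZ}. For $\beta<2$ it follows from the strict Riesz rearrangement inequality
\cite[Theorem 3.9]{LL}, because $\cE_*(f)$ is a multiple of
$\int_0^\infty(\|f\|_2^2-\langle f,e^{s\Delta}f\rangle)s^{-1-\beta/2}ds$. The function $f_*$ is radial,
continuous on $\R^d$ and positive in $B(0,\varrho)$. We denote the first two eigenvalues in this ball
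by $\Lambda_1<\Lambda_2$.

Two length scales $R=R_t$ and $S=S_t$ appear below. They are defined for $t\geq1$ by
\begin{equation}\label{scales}
R^d\Phi(R)=t,\qquad S^{d+2\alpha}=tR^d .
\end{equation}
For $\alpha\ne2$ this means that $R=t^{1/(d+\beta)}$ and $S=R^{(2d+\beta)/(d+2\alpha)}$. Set
\[
\alpha_c=\min\Big\{d,\,1+\frac d2\Big\},\qquad
\bar g=\int_0^\infty Z_s\,ds,\qquad
w(z)=\int_{\R^d}\frac{f_*(y)}{|z-y|^{d+\alpha}}\,dy\quad(|z|>\varrho).
\]
The number $\bar g$ is the annealed mean survival time, and it is finite by Lemma \ref{free}. Finally,
let $m_t\in\Z^d$ be the coordinatewise (smallest) median of the occupation measure
$t^{-1}\int_0^t\delta_{X_s}ds$. Convergence of compact sets refers to the Hausdorff metric.

\begin{theorem}\label{main}
Under Assumption {\bf (J)}, the following hold with respect to $\mu_t$ as $t\to\infty$.
\begin{itemize}
\item[(1)] If $\alpha>\alpha_c$, or if $d=\alpha=2$, then $R^{-1}(\cR_t-m_t)$ converges in probability
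to $\overline{B(0,\varrho)}$.
\item[(2)] If $\alpha=\alpha_c$ and $d\ne2$, then $R^{-1}(\cR_t-m_t)$ converges in law to
$\overline{B(0,\varrho)}\cup\Pi$, where $\Pi$ is a Poisson point process on $\{|z|>\varrho\}$ with
intensity $\bar g\,w(z)^2\,dz$.
\item[(3)] If $\alpha<\alpha_c$, then $S/R\to\infty$, and $S^{-1}\cR_t$ converges in law to
$\{0\}\cup\Pi$, where $\Pi$ is a Poisson point process on $\R^d\setminus\{0\}$ with intensity
$\bar g\,\|f_*\|_1^2\,|z|^{-2d-2\alpha}\,dz$. In particular, for $u>0$,
\begin{equation}\label{frechet}
\lim_{t\to\infty}\mu_t\Big(\max_{s\le t}|X_s|\le uS\Big)
=\exp\Big(-\frac{\bar g\,\|f_*\|_1^2\,|\mathbb S^{d-1}|}{d+2\alpha}\,u^{-d-2\alpha}\Big).
\end{equation}
\end{itemize}
\end{theorem}

Thus the confinement property holds exactly in case (1). In dimension three, all three cases occur
among walks of finite variance.

\begin{example}\label{ex}
Let $d=3$ and $J(z)=|z|^{-3-\alpha}$ for $z\ne0$, where $\alpha>2$. Then $R=t^{1/5}$,
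$\sigma=\frac16\sum_{z\ne0}|z|^{-1-\alpha}$ and $\varrho=(\pi\sigma/(2\kappa))^{1/5}$. Confinement holds
if and only if $\alpha>5/2$. For $2<\alpha<5/2$,
\[
\lim_{t\to\infty}\mu_t\Big(\max_{s\le t}|X_s|\le u\,t^{8/(15+10\alpha)}\Big)
=\exp\Big(-\frac{32\,\bar g\,\varrho^3}{3+2\alpha}\,u^{-3-2\alpha}\Big).
\]
\end{example}

The second theorem shows that there is no transition inside the ball. Its first part is the long-range
form of Bolthausen's filling property.

\begin{theorem}\label{bulk}
Under Assumption {\bf (J)}, the following hold with respect to $\mu_t$ as $t\to\infty$, for all
$d\ge1$ and $\alpha>0$.
\begin{itemize}
\item[(1)] For each $\eps\in(0,\varrho)$, with probability tending to one, $\cR_t$ contains every
lattice point of $B(m_t,(\varrho-\eps)R)$.
\item[(2)] The measure $t^{-1}\int_0^t\delta_{(X_s-m_t)/R}\,ds$ converges weakly, in probability, to
$f_*^2(z)\,dz$.
\item[(3)] The pair $R^{-1}(X_0-m_t,\,X_t-m_t)$ converges in law to two independent vectors with
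density $f_*/\|f_*\|_1$.
\end{itemize}
\end{theorem}

Some comments on the results and on the origin of the methods are in order.

\begin{itemize}
\item[(1)] The key idea comes from the work of Chen, Kaleta and Wang on fractional Schr\"odinger
operators with confining potentials \cite[Lemmas 2.7, 2.8 and 4.1]{CKW}. One stops the process when it
leaves a ball around a distant point, where the killing is strong. The L\'evy system isolates the
contribution of one long jump, and finitely many iterations remove the remainder. Here the obstacles
outside the optimal ball act as the confining potential. For a deterministic confining potential $V$,
the ground state is comparable at infinity to $|x|^{-d-\alpha}/V(x)$; see \cite{KK,KL}. Lemma
\ref{tail} gives an asymptotic equality of this type, in which $1/V(x)$ is replaced by the mean
survival time from $x$.

\item[(2)] The threshold can be guessed as follows. A visit to a distant site $x$ needs one jump out of
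the ball and one jump back. Each has weight of order $R^{d/2}|x|^{-d-\alpha}$, and the stay between
them has weight $\bar g$. The number of excursions beyond distance $s\gg R$ should therefore be of order
$tR^ds^{-d-2\alpha}=(S/s)^{d+2\alpha}$.

\item[(3)] The main new difficulty is that the potential is not given in advance. The conditioning
changes the law of the obstacles, and we must show that outside the ball they remain effective down to
logarithmic scales. This is done through property (G3) in Section \ref{sec3}, whose proof also rests on
the one-jump formula. Several auxiliary devices are classical. Folding onto a torus comes from
\cite{DV75}, and coarse graining into clearings from \cite{Sz98}. The comparison of obstacle
configurations by local modification is used in \cite{DFSX}. Lemma \ref{unif} adapts a perturbation
argument of Alt and Caffarelli \cite{AC}.
\end{itemize}

Section \ref{sec2} introduces a periodic model and proves the one-jump formula. Sections \ref{sec3} and
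\ref{sec4} treat the inside and the outside of the optimal ball. Example \ref{ex} is checked in Section
\ref{sec5}, and the two theorems are deduced in Section \ref{sec6}.

\section{Preliminaries}\label{sec2}

Positive constants $c,C,c_1,\dots$ may depend on $d,J,\kappa$ and on parameters declared to be fixed.
They never depend on $t$ or on the obstacles. We write $\asymp$ for comparability up to such constants.
Balls are open, and $t$ is always large. Directly from the definitions,
\begin{gather}
c\,(s/r)^{3\beta/4}\le\Phi(s)/\Phi(r)\le(s/r)^\beta,\qquad 1\le r\le s,\label{Phi}\\
\sum_zJ(z)\big(1\wedge|z|^2r^{-2}\big)\le C/\Phi(r),\qquad r\ge1.\label{Jsum}
\end{gather}
Since $J(z)>0$ for all large $z$, the function $\psi$ vanishes on $[-\pi,\pi]^d$ only at $0$. Hence
\eqref{sigma} gives
\begin{equation}\label{psi}
\psi(\xi)\asymp1/\Phi(1\vee|\xi|^{-1}),\qquad \xi\in[-\pi,\pi]^d\setminus\{0\}.
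\end{equation}
The following bounds for $p_u(z)=\PP_0(X_u=z)$ are standard. We include a proof that covers all
$\alpha$ at once.

\begin{lemma}\label{free}
There is $K_0\ge1$ such that, for $r\ge1$ and $u>0$,
\begin{align}
&\PP_0\big(\sup\nolimits_{s\le u}|X_s|\ge r\big)\le Cu/\Phi(r),\label{exit}\\
&p_{\Phi(K_0r)}(z)\ge cr^{-d},&&|z|\le\sqrt d\,r,\label{lower}\\
&p_{\Phi(r)}(z)\le Cr^{-d}(1+|z|/r)^{-d-\alpha},&&z\in\Z^d.\label{upper}
\end{align}
Moreover, $0<\bar g<\infty$.
\end{lemma}

\begin{proof}
By \eqref{Jsum}, a jump of length at least $r$ occurs before time $u$ with probability at most
$Cu/\Phi(r)$. The shorter jumps add up to a martingale, so Doob's inequality and \eqref{Jsum} give
\eqref{exit}.

By \eqref{Phi} and \eqref{psi}, $\Phi(r)\psi(\xi)$ is bounded for $|\xi|\le1/r$, and is at least
$c(r|\xi|)^{3\beta/4}$ on the rest of $[-\pi,\pi]^d$. For $\Phi(r)/2\le u\le\Phi(r)$, Fourier inversion
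therefore yields
\[
\|p_u\|_\infty=p_u(0)\asymp r^{-d},\qquad p_u(0)-p_u(z)\le C|z|^2r^{-d-2}.
\]
Replacing $r$ by $K_0r$ with $K_0$ large, we obtain \eqref{lower}.

For \eqref{upper}, fix an integer $n$ with $3\beta n/4\ge d+\alpha$ and put $u=\Phi(r)\le r^\alpha$. We
may assume that $\rho:=|z|/(4n)\ge r$. Paths with a jump longer than $\rho$ contribute at most
$u\sup_{|y|>\rho}J(y)\le Cr^\alpha|z|^{-d-\alpha}$ to $p_u(z)$. Any other path from $0$ to $z$ moves by
at least $2n\rho$ during one half of $[0,u]$, and so makes $n$ successive exits from balls of radius
$\rho$ during that half. By \eqref{exit} and the strong Markov property, such paths contribute at most
$2\|p_{u/2}\|_\infty(Cu/\Phi(\rho))^n$. Now use \eqref{Phi}.

Finally, at least $ct^{d/(d+\alpha)}$ vectors $z$ satisfy $tJ(z)\ge1$. Each of them occurs as a jump
before time $t$ with probability at least $1/2$, independently of the others. The number of distinct
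jump vectors is at most $|\cR_t|^2$. Hence $Z_t\le2\exp(-ct^{d/(2d+2\alpha)})$ for large $t$.
\end{proof}

\subsection{The periodic model}
Let $N$ be the smallest power of two with $N\ge t^{2+2/\alpha}$. Then $R\vee S=o(N)$ and
$tN^{-\alpha}\to0$. Each of $t,R,N$ is bounded by a fixed power of each of the others. Let
$\T=\Z^d/N\Z^d$. We identify $\T$ with $[-N/2,N/2)^d\cap\Z^d$, which also defines $|x|$ for $x\in\T$.

The projection $Y$ of $X$ to $\T$ has range $\cY_t$, transition function $\bar p_u$, and jump rates
$\bar J(x)=\sum_kJ(x+Nk)$ for $x\ne0$. We put $\bar J(0)=0$. Note that
\begin{equation}\label{Jbar}
\bar J(x)=J(x)+O(N^{-d-\alpha}),\qquad \bar J(x)\le C|x|^{-d-\alpha}.
\end{equation}
The bounds \eqref{Jsum}, \eqref{exit} and \eqref{lower} remain true on $\T$, and so does \eqref{upper}
for $r\le N$. Let
\[
Hv(x)=\sum_{y\in\T}\bar J(x-y)\big(v(x)-v(y)\big),\qquad \cE(v)=\langle v,Hv\rangle .
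\]
Norms on $\T$ refer to counting measure, and $\|\cdot\|=\|\cdot\|_2$.

For $U\subset\T$, let $\tau_U$ be the exit time of $Y$ from $U$. Let $\lambda(U)\le\lambda_2(U)$ be the
first two Dirichlet eigenvalues of $H$ in $U$, with $\lambda(\emptyset)=\infty$. A \emph{ground state}
of $U$ is a non-negative eigenfunction $\phi$ for $\lambda(U)$, extended by zero, with $\|\phi\|=1$. For
every real function $\chi$ on $\T$, expanding the square gives the usual localization identity
\begin{equation}\label{IMS}
\cE(\chi\phi)-\lambda(U)\|\chi\phi\|^2
=\frac12\sum_{x,y}\bar J(x-y)\big(\chi(x)-\chi(y)\big)^2\phi(x)\phi(y).
\end{equation}
Put $M(U)=\sum_{x\in\T}\PP_x(\tau_U>t)$. Since $\|\phi\|_1\ge1$, the eigenfunction expansion gives
\begin{equation}\label{M}
e^{-t\lambda(U)}\le M(U)\le N^de^{-t\lambda(U)},\qquad
0\le M(U)-e^{-t\lambda(U)}\|\phi\|_1^2\le N^de^{-t\lambda_2(U)}.
\end{equation}

Under $\mathbb P$, let $\cO\subset\T$ contain each site independently with probability $q$, and let
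$D=\T\setminus\cO$. Start $X$ from a uniform point of $[-N/2,N/2)^d\cap\Z^d$. Let $\Q$ be the law of
$(\cO,X)$ conditioned on $\tau_D>t$, and let $\Q^\cO$ be its conditional law given $\cO$. Write
$W=\mathbb E[e^{-t\lambda(D)}]$. For a set $G$ of obstacle configurations and for $A\subset\T$, we have
\begin{equation}\label{Q}
\Q(\cO\in G)\le\frac{N^d}{W}\,\mathbb E\big[e^{-t\lambda(D)};G\big],\qquad
\Q^\cO(\cY_t\cap A=\emptyset)=\frac{M(D\setminus A)}{M(D)} .
\end{equation}
We work with $\Q$ until Section \ref{sec6}, where we return to $\mu_t$.

The letter $\ell$ always denotes a power of two not exceeding $N$. An \emph{$\ell$-tile} is a cube
$\ell k+\{0,\dots,\ell-1\}^d$ in $\T$. Its obstacle density is $\theta(Q)=|Q\cap\cO|/|Q|$. It is an
\emph{$\ell$-clearing} if $\theta(Q)<q/4$. Let $P_\ell v$ be the function obtained by averaging $v$ over
each $\ell$-tile. Define $v^R(z)=R^{d/2}v(\lfloor Rz\rfloor)$ if $Rz\in[-N/2,N/2)^d$, and $v^R(z)=0$
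otherwise.

\begin{lemma}\label{forms}
\begin{itemize}
\item[(1)] For all $v$, $\|v-P_\ell v\|^2\le C\Phi(\ell)\cE(v)$. If $v=0$ on $\cO$, then
\begin{equation}\label{poinc}
\sum_{\ell\text{-tiles }Q}\theta(Q)\sum_{x\in Q}v(x)^2\le C\Phi(\ell)\cE(v).
\end{equation}
\item[(2)] Suppose that $\|v_t\|$ and $\Phi(R)\cE(v_t)$ are bounded along a sequence $t\to\infty$. Then
$(v_t^R)$ is precompact in $L^2_{\rm loc}(\R^d)$. If it converges to $f$, then
$\cE_*(f)\le\liminf\Phi(R)\cE(v_t)$.
\item[(3)] If $f\in C_c^\infty(\R^d)$, then $\Phi(R)\cE\big(R^{-d/2}f(\cdot/R)\big)\to\cE_*(f)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $r\ge1$ and $|z|\le r$, \eqref{Phi} and \eqref{psi} give $1-\cos\xi\cdot z\le C\Phi(r)\psi(\xi)$. By
Plancherel's formula,
\begin{equation}\label{transl}
\|v(\cdot+z)-v\|^2\le C\Phi(r)\cE(v).
\end{equation}
Averaging over $|z|_\infty<\ell$ proves the first inequality in (1). If $v=0$ on $\cO$, then
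$\theta(Q)\sum_Q(P_\ell v)^2\le\sum_Q(v-P_\ell v)^2$, and \eqref{poinc} follows.

Compactness in (2) follows from \eqref{transl}, \eqref{Phi} and the Kolmogorov--Riesz criterion. Next,
with $\hat v(\xi)=\sum_xv(x)e^{-i\xi\cdot x}$,
\[
\Phi(R)\cE(v)=(R/N)^d\sum_\xi\Phi(R)\psi(\xi/R)\,\big|R^{-d/2}\hat v(\xi/R)\big|^2,
\]
where $\xi$ runs over $(2\pi R/N)\Z^d\cap[-\pi R,\pi R)^d$. This is a Riemann sum whose mesh tends to
zero. The factor $\Phi(R)\psi(\xi/R)$ is at most $C(1+|\xi|^2)$, and it tends to $\sigma|\xi|^\beta$
locally uniformly.

If all $v_t^R$ are supported in a fixed ball, then $R^{-d/2}\hat v_t(\xi/R)\to\hat f(\xi)$ locally
uniformly, and the inequality in (2) follows. In general, take a cutoff $0\le\chi\le1$ which equals $1$
on $B(0,KR)$, vanishes off $B(0,2KR)$, and has Lipschitz constant $1/(KR)$. By \eqref{Jsum},
\[
\cE(\chi v)^{1/2}\le\cE(v)^{1/2}+C\Phi(KR)^{-1/2}\|v\| .
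\]
Apply the previous case to $\chi v_t$ and let $K\to\infty$.

In (3), Poisson summation bounds $|R^{-d/2}\hat v(\xi/R)|$ by $C_n(1+|\xi|)^{-n}$ for every $n$. So the
Riemann sums converge.
\end{proof}

\subsection{The one-jump formula}
We use the L\'evy system formula in the following form. If $\lambda\ge0$, $x\in U$, and $h\ge0$ vanishes
on $U$, then
\begin{equation}\label{levy}
\EE_x\big[e^{\lambda\tau_U}h(Y_{\tau_U})\big]=\EE_x\int_0^{\tau_U}e^{\lambda s}(\bar J*h)(Y_s)\,ds .
\end{equation}

\begin{lemma}\label{onejump}
There is $c_0>0$ with the following property. Let $\phi$ be a ground state of a set $U\subset D$, and
let $\lambda=\lambda(U)$, $x\in\T$ and $r\ge1$. Assume that $\lambda\Phi(\ell)\le c_0$ and that no
$\ell$-clearing meets $B=B(x,r)$. Then $\tau=\tau_{U\cap B}$ satisfies
\begin{equation}\label{surv}
\PP_x(\tau>s)\le Ce^{-2c_0s/\Phi(\ell)},\qquad s\ge0,
\end{equation}
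and, for every $\Gamma\subset\T\setminus B$,
\begin{equation}\label{key}
0\le\phi(x)-\EE_x\int_0^\tau e^{\lambda s}\,\big(\bar J*(\phi\I_\Gamma)\big)(Y_s)\,ds
\le C\,\frac{\Phi(\ell)}{\Phi(r)}\,\max_{\T\setminus\Gamma}\phi .
\end{equation}
\end{lemma}

\begin{proof}
If $x\notin U$, then $\tau=0$ and $\phi(x)=0$. So let $x\in U$. Put
$u_0=\Phi(K_0\ell)\le K_0^2\Phi(\ell)$. The tile of any $y\in B$ contains at least $q\ell^d/4$
obstacles. By \eqref{lower}, $\PP_y(Y_{u_0}\in\cO)\ge c_1$ for some $c_1\in(0,1)$. Thus the event
\[
E_j=\{Y_{(j-1)u_0}\in B,\ Y_{ju_0}\notin\cO\}
\]
has conditional probability at most $1-c_1$, given the path up to time $(j-1)u_0$. Define $c_0$ by
$e^{-2c_0K_0^2}=1-c_1$. Then \eqref{surv} holds, and $e^{\lambda u_0}\le(1-c_1)^{-1/2}$.

Suppose that $(n-1)u_0<\tau\le nu_0$ and $Y_\tau\notin B$. Then $E_1,\dots,E_{n-1}$ occur. Also, during
one of the first $n$ time intervals of length $u_0$, the walk moves by at least $r/n$. For a given
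interval the latter event has conditional probability at most $Cn^2u_0/\Phi(r)$, by \eqref{exit} and
\eqref{Phi}. (This bound is trivial if $n>r$.) Consequently,
\begin{equation}\label{escape}
\EE_x\big[e^{\lambda\tau};Y_\tau\notin B\big]
\le\frac{Cu_0}{\Phi(r)}\sum_{n\ge1}n^3(1-c_1)^{n-2-n/2}\le C\,\frac{\Phi(\ell)}{\Phi(r)} .
\end{equation}
The process $e^{\lambda(s\wedge\tau)}\phi(Y_{s\wedge\tau})$ is a martingale, and it is uniformly
integrable by \eqref{surv}. Hence $\phi(x)=\EE_x[e^{\lambda\tau}\phi(Y_\tau)]$. If $Y_\tau\in B$, then
$\phi(Y_\tau)=0$. Apply \eqref{levy} to the part where $Y_\tau\in\Gamma$, and \eqref{escape} to the rest.
\end{proof}

\section{Estimates inside the optimal ball}\label{sec3}

From now on $\lambda=\lambda(D)$, and $\phi$ is a ground state of $D$. We first single out the obstacle
configurations that carry $\Q$, and then describe $\phi$ for them.

\subsection{Good configurations}
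Let $\ell_0\in[\log^2t,2\log^2t)$ and $\ell_1\in[\sqrt R,2\sqrt R)$ be powers of two. Put
\[
b=R^{\beta/(20d+40)},\qquad g(x)=\EE_x\big[\tau_{D\cap B(x,b)}\wedge b\big].
\]
We have $\mathbb E[g(0)]=\int_0^b\EE_0[e^{-\kappa|\cY_s|};\cY_s\subset B(0,b)]\,ds$. Here $\cY_s$ may be
replaced by $\cR_s$, up to an error $O(b^2N^{-\alpha})$ caused by jumps of length at least $N/2$. By
monotone convergence,
\begin{equation}\label{gmean}
\mathbb E[g(0)]\to\bar g .
\end{equation}
Call an $\ell$-tile $Q$ \emph{bad} if it is a clearing, or if $\ell=\ell_1$ and the average of $g$ over
$Q$ differs from $\mathbb E[g(0)]$ by more than $1/b$.

To measure the cost of a configuration, put
\[
I(\theta)=\Big(\theta\log\frac\theta q+(1-\theta)\log\frac{1-\theta}{1-q}\Big)\I_{\{\theta\le q/2\}} .
\]
On $[0,q/2]$ this function is continuous and decreasing, with $I(0)=\kappa$ and $I(q/2)>0$. Let
$\iota(x)=I(\theta(Q))$, where $Q$ is the $\ell_1$-tile containing $x$, and let
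$\cI=\sum_{x\in\T}\iota(x)$. Finally, let $r_\ell=\ell^{1/4}R^{3/4}$. We call $\cO$ \emph{good} if it
has the following three properties, where $\eps_0>0$ is a small constant.
\begin{itemize}
\item[(G1)] $t\lambda+(1-R^{-1/4})\,\cI\le-\log W+\log^2t$.
\item[(G2)] $t\big(\lambda-\lambda(D\cup B)\big)\le\kappa|B|+\log^2t$ for every ball $B\subset\T$.
\item[(G3)] For $\ell_0\le\ell\le\eps_0R$, every bad $\ell$-tile is within distance $2r_\ell$ of a
$2\ell$-clearing.
\end{itemize}

\begin{lemma}\label{good}
Property {\rm(G1)} implies
\begin{equation}\label{energy}
\Phi(R)\lambda+R^{-d}\,\cI\le c_*+o(1),\qquad \|\phi\|_\infty\le CR^{-d/2}.
\end{equation}
If $\eps_0$ is small enough, then $\Q(\cO\text{ is good})\to1$.
\end{lemma}

\begin{proof}
The ball $B(0,\varrho R)$ contains no obstacle with probability
$\exp(-(\kappa|B(0,\varrho)|+o(1))R^d)$. On this event, Lemma \ref{forms}(3) gives
$\Phi(R)\lambda\le\Lambda_1+o(1)$. Hence $W\ge e^{-(c_*+o(1))R^d}$, and (G1) implies the first bound in
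\eqref{energy}. The second bound follows from $\phi\le e^{\lambda\Phi(R)}\bar p_{\Phi(R)}*\phi$,
\eqref{upper} and the Cauchy--Schwarz inequality.

There are only polynomially many balls and tiles. By \eqref{Q}, it suffices to bound
$\mathbb E[e^{-t\lambda};G]$ by $CWe^{-c\log^2t}$ for each of the individual failure events $G$ below.

\smallskip\noindent\textbf{Step 1: (G1).}
For an $\ell_1$-tile $Q$, Chernoff's bound gives $\mathbb P(\theta(Q)=\theta)\le e^{-\ell_1^dI(\theta)}$.
By independence,
\[
\mathbb E\big[e^{(1-R^{-1/4})\cI}\big]
\le\Big(1+(\ell_1^d+1)\,e^{-R^{-1/4}\ell_1^dI(q/2)}\Big)^{N^d}\le2 .
\]
If (G1) fails, then $e^{-t\lambda}\le We^{-\log^2t}e^{(1-R^{-1/4})\cI}$. Taking expectations gives the
required bound.

\smallskip\noindent\textbf{Step 2: (G2).}
The variable $\lambda(D\cup B)$ is independent of $\cO\cap B$. So the event that (G2) fails for $B$
contributes at most
\[
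e^{-\log^2t}e^{-\kappa|B|}\,\mathbb E\big[e^{-t\lambda(D\cup B)}\big]
=e^{-\log^2t}\,\mathbb E\big[e^{-t\lambda};\cO\cap B=\emptyset\big]\le We^{-\log^2t}.
\]

\smallskip\noindent\textbf{Step 3: (G3).}
Fix an $\ell$-tile $Q$ with $\ell_0\le\ell\le\eps_0R$, and a point $x\in Q$. Write $r=r_\ell$ and
$Q^+=\{y:\dist(y,Q)\le\ell\}$. Let $G$ be the event that (G1) holds, $Q$ is bad, and no $2\ell$-clearing
meets $B(x,2r)$. We show that, on $G$, filling $Q^+$ with obstacles changes $\lambda$ very little.

For small $\eps_0$ we have $\lambda\Phi(2\ell)\le c_0$ on $G$. Then \eqref{key} with $\Gamma=\emptyset$,
together with \eqref{energy}, gives
\[
\phi(y)\le C\,\frac{\Phi(\ell)}{\Phi(r)}\,R^{-d/2},\qquad y\in B(x,r).
\]
Let $\chi=1\wedge(\dist(\cdot,Q^+)/\ell)$. The set $\{\chi<1\}$ has at most $C\ell^d$ points. For small
$\eps_0$ it lies in $B(x,r/2)$, and $\|\chi\phi\|^2\ge1/2$. In each non-zero term of \eqref{IMS}, one of
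the two points belongs to this set. We split the sum according to whether the other point lies in
$B(x,r)$, and use \eqref{Jsum}. This gives
\[
\lambda(D\setminus Q^+)-\lambda
\le C\ell^dR^{-d}\,\frac{\Phi(\ell)}{\Phi(r)}
\Big(\frac{\Phi(\ell)}{\Phi(r)}\cdot\frac1{\Phi(\ell)}+\frac1{\Phi(r)}\Big).
\]
By \eqref{scales}, \eqref{Phi} and the choice of $r$, it follows that
\begin{equation}\label{surgery}
t\big(\lambda(D\setminus Q^+)-\lambda\big)\le C\ell^d\,\frac{\Phi(R)\Phi(\ell)}{\Phi(r)^2}
\le C\ell^d(\ell/R)^{\beta/4}\qquad\text{on }G,
\end{equation}
with $C$ independent of $\eps_0$.

The event that $Q$ is bad depends only on $\cO\cap Q^+$. By Chernoff's bound, $Q$ is a clearing with
probability at most $e^{-c\ell^d}$. For $\ell=\ell_1$ we also use the bounded differences inequality
\cite{Mc}: a function of $n$ independent variables, each of which can change its value by at most $L$,
deviates from its mean by more than $h$ with probability at most $2e^{-2h^2/(nL^2)}$. We apply it to
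$\sum_Qg$, with $n\le C\ell^d$, $L\le Cb^{d+1}$ and $h=\ell^d/b$. Since $b^{2d+4}=R^{\beta/10}$, we obtain
\[
\mathbb P(Q\text{ is bad})\le3e^{-c_1\gamma_\ell\ell^d},\qquad
\gamma_{\ell_1}=R^{-\beta/10},\quad\gamma_\ell=1\ \text{ for }\ell\ne\ell_1 .
\]
If $\eps_0$ is small and $t$ is large, the right side of \eqref{surgery} is at most
$c_1\gamma_\ell\ell^d/2$. The variable $\lambda(D\setminus Q^+)\ge\lambda$ is independent of
$\cO\cap Q^+$. Therefore
\[
\mathbb E\big[e^{-t\lambda};G\big]
\le e^{c_1\gamma_\ell\ell^d/2}\,\mathbb E\big[e^{-t\lambda(D\setminus Q^+)}\big]\,
\mathbb P(Q\text{ is bad})\le3We^{-c_1\gamma_\ell\ell^d/2}.
\]
This is sufficient, because $\gamma_\ell\ell^d\ge\log^2t$.
\end{proof}

\subsection{The shape of the ground state}
In the rest of this section and in Section \ref{sec4}, we fix an arbitrary sequence $t\to\infty$ and a
good configuration for each $t$. Since this choice is arbitrary, every limit below is uniform over good
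configurations. Put $f_R(x)=R^{-d/2}f_*(x/R)$. We move the origin of $\T$ to a point $x_*$ which
minimizes $\|\phi-f_R(\cdot-x_*)\|$. The tiles stay where they are.

\begin{lemma}\label{shape}
We have
\begin{equation}\label{gap}
\Phi(R)\lambda\to\Lambda_1,\qquad\liminf\Phi(R)\lambda_2(D)\ge\Lambda_2,\qquad\|\phi-f_R\|\to0 .
\end{equation}
For each fixed $a>\varrho$ and all large $t$, no bad tile of side $\ell_0$ or $\ell_1$ meets
$\{|x|\ge aR\}$.
\end{lemma}

\begin{proof}
We may pass to subsequences freely. It is enough to prove the assertions for some choice of the origin.
Indeed, an origin for which $\|\phi-f_R\|\to0$ lies within $o(R)$ of $x_*$, and such a shift does not
affect the assertions. By \eqref{energy}, we may assume that $\Phi(R)\lambda\to\lambda_\infty$ and
$R^{-d}\cI\to\cI_\infty$, where $\lambda_\infty+\cI_\infty\le c_*$.

For fixed $\delta\in(0,\eps_0)$, let $\ell(\delta)$ be the power of two in $(\delta R/2,\delta R]$. In an
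$\ell(\delta)$-clearing $Q$, at least half of the $\ell_1$-tiles have density at most $q/2$. Hence
\begin{equation}\label{clearcost}
\sum_{x\in Q}\iota(x)\ge c\,\delta^dR^d .
\end{equation}
So there are at most $C\delta^{-d}$ such clearings. If $V_\delta$ denotes their union, then
\eqref{poinc} gives
\begin{equation}\label{outmass}
\sum_{x\notin V_\delta}v(x)^2\le C\delta^{3\beta/4}\,\Phi(R)\cE(v)\qquad\text{whenever }v=0\text{ on }\cO .
\end{equation}
Take $v=\phi$ and $\delta$ small. Then one of these clearings carries a part of $\|\phi\|^2$ which is
bounded away from zero. Place the origin in it. By Lemma \ref{forms}(2), along a subsequence
$\phi^R\to f$ in $L^2_{\rm loc}$, where $f\ge0$ and $0<\|f\|_2\le1$.

For the cutoff $\chi$ at scale $KR$ used in Lemma \ref{forms}, the right side of \eqref{IMS} is at most
$C/\Phi(KR)$. Apply Lemma \ref{forms}(2) to $\chi\phi$, and then let $K\to\infty$. We obtain
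$\cE_*(f)\le\lambda_\infty\|f\|_2^2$.

For each $\eps>0$ we have $0\le\kappa-I(\theta)\le\eps+C_\eps\theta$. Thus \eqref{poinc} with
$\ell=\ell_1$ shows that $\sum_x(\kappa-\iota(x))\phi(x)^2\to0$. It follows that
$\iota(\lfloor R\,\cdot\rfloor)\to\kappa$ locally in measure on $\{f\ne0\}$, and so
$\kappa|\{f\ne0\}|\le\cI_\infty$. Altogether,
\[
c_*\le\frac{\cE_*(f)}{\|f\|_2^2}+\kappa|\{f\ne0\}|\le\lambda_\infty+\cI_\infty\le c_* .
\]
Hence $f/\|f\|_2$ is a minimizer in \eqref{var}. After a further shift of the origin, $f=\|f\|_2f_*$.
Moreover, $\lambda_\infty=\Lambda_1$ and $\cI_\infty=\kappa|B(0,\varrho)|$. The ball thus accounts for
the whole cost, that is, $\sum_{|x|\ge\varrho R}\iota(x)=o(R^d)$. By \eqref{clearcost},
\begin{equation}\label{meets}
\text{for each fixed $\delta$ and all large $t$, every $\ell(\delta)$-clearing meets }B(0,\varrho R).
\end{equation}

Let $v_t$ vanish on $\cO$, with $\|v_t\|=1$ and $\Phi(R)\cE(v_t)$ bounded. By \eqref{outmass} and
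\eqref{meets}, $\sum_{|x|\ge aR}v_t(x)^2\to0$ for each $a>\varrho$. So $(v_t^R)$ is precompact in
$L^2(\R^d)$, and its limit points vanish outside $B(0,\varrho)$. For $v_t=\phi$ this gives $\|f\|_2=1$
and $\|\phi-f_R\|\to0$. If $\Phi(R)\lambda_2(D)$ is bounded, take for $v_t$ a second eigenfunction. Each
limit point then has norm one and is orthogonal to $f_*$. By Lemma \ref{forms}(2),
$\liminf\Phi(R)\lambda_2(D)\ge\Lambda_2$.

Finally, let $Q$ be a bad tile of side $\ell\in\{\ell_0,\ell_1\}$. Repeated use of (G3) produces a chain
of clearings of sides $2\ell,4\ell,\dots,\ell(\delta)$. The diameters of these tiles and the gaps between
them add up to at most $C\sum_{\ell'\le\ell(\delta)}r_{\ell'}\le C\delta^{1/4}R$. By \eqref{meets},
$Q\subset B(0,(\varrho+C\delta^{1/4})R)$. Now choose $\delta$ small.
\end{proof}

To exclude every single obstacle from the interior of the ball, we improve the convergence of $\phi$ to
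uniform convergence.

\begin{lemma}\label{unif}
We have $R^{d/2}\|\phi-f_R\|_\infty\to0$.
\end{lemma}

\begin{proof}
On all of $\T$ we have $H\phi=\lambda\phi-\eta$, where $\eta=\I_\cO\,(\bar J*\phi)\ge0$. Let $x\in\T$ and
$1\le r\le R$. Put $\chi=1\wedge(2-|\cdot-x|/r)_+$ and $s=(\Phi(r)/t)^{1/2}$. Then
$\cE(\chi)\le Cr^d/\Phi(r)$ and $\|\phi+s\chi\|\le C$. The function $\phi+s\chi$ is supported in
$D\cup B(x,2r)$, so (G2) gives
\[
-\frac Ct\,(r^d+\log^2t)\le\cE(\phi+s\chi)-\lambda\|\phi+s\chi\|^2
\le-2s\langle\eta,\chi\rangle+s^2\cE(\chi).
\]
Therefore
\[
\sum_{y\in B(x,r)}\eta(y)\le C\,(r^d+\log^2t)\,(t\Phi(r))^{-1/2}.
\]
For $r=1$ this gives $\|\eta\|_\infty\le Ct^{-1/2}\log^2t$. Combined with \eqref{upper}, it also gives
$\|\bar p_u*\eta\|_\infty\le C(tu)^{-1/2}$ for $\Phi(\ell_0)\le u\le\Phi(R)$.

Fix $\delta\in(0,1)$ and let $u=\delta\Phi(R)$. From
$\bar p_u*\phi-\phi=\int_0^u\bar p_{u'}*(\eta-\lambda\phi)\,du'$ and \eqref{energy}, we get
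\[
\|\bar p_u*\phi-\phi\|_\infty
\le Ct^{-1/2}\big(\Phi(\ell_0)\log^2t+u^{1/2}\big)+C\delta R^{-d/2}
\le\big(C\delta^{1/2}+o(1)\big)R^{-d/2},
\]
with $C$ independent of $\delta$. By \eqref{upper} and \eqref{gap},
\[
\|\bar p_u*(\phi-f_R)\|_\infty\le\|\bar p_u\|\,\|\phi-f_R\|=o(R^{-d/2}).
\]
Finally, by \eqref{exit} and the uniform continuity of $f_*$, the quantity
$\limsup_tR^{d/2}\|\bar p_u*f_R-f_R\|_\infty$ tends to zero with $\delta$. Add the three bounds and let
$\delta\to0$.
\end{proof}

For $A\subset\T$ with $D\setminus A\ne\emptyset$, let $\lambda_A=\lambda(D\setminus A)$, and let $\phi_A$
be a ground state of $D\setminus A$. The function $v=\phi_A-\langle\phi_A,\phi\rangle\phi$ satisfies
$\cE(v)\ge\lambda_2(D)\|v\|^2$. Hence, by \eqref{gap},
\begin{equation}\label{coerc}
\lambda_A-\lambda=\cE(v)-\lambda\|v\|^2\ge c\big(\cE(v)+\|v\|^2/\Phi(R)\big).
\end{equation}
The results of this section have the following consequence for the path.

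\begin{proposition}\label{cover}
For each $\eps\in(0,\varrho)$, we have $\Q^\cO\big(B(0,(\varrho-\eps)R)\subset\cY_t\big)\to1$.
\end{proposition}

\begin{proof}
Let $|x|<(\varrho-\eps)R$ and $A=\{x\}$, and take $v$ as in \eqref{coerc}. If $\|v\|^2\ge1/2$, then
$t(\lambda_A-\lambda)\ge cR^d$. Otherwise $\langle\phi_A,\phi\rangle^2\ge1/2$. Since $\phi_A(x)=0$, Lemma
\ref{unif} then gives $v(x)^2\ge cR^{-d}$. On the other hand, by Lemma \ref{forms}(1) and \eqref{coerc},
\[
v(x)^2\le2\ell_1^{-d}\|v\|^2+C\Phi(\ell_1)\cE(v)\le CR^{-\beta/4}\,\Phi(R)(\lambda_A-\lambda).
\]
In both cases $t(\lambda_A-\lambda)\ge cR^{\beta/4}$. By \eqref{M} and \eqref{Q},
$\Q^\cO(x\notin\cY_t)\le N^de^{-cR^{\beta/4}}$. Now sum over $x$.
\end{proof}

\section{Estimates outside the optimal ball}\label{sec4}

In this section we compute the probability that the walk avoids a set outside the ball. Fix $a>\varrho$,
and let $A=A_t$ be any subset of $\{|x|\ge aR\}$. The empty set is allowed, in which case $\phi_A=\phi$.
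Put $F=\bar J*f_R$. By (J) and \eqref{Jbar}, for each fixed $a'>\varrho$,
\begin{equation}\label{F}
F(x)\asymp R^{d/2}|x|^{-d-\alpha},\qquad F(y)=(1+o(1))F(x),
\end{equation}
uniformly for $|x|\ge a'R$ and $|y-x|\le2\sqrt{dR}$. The first step is an upper bound which is sharp up
to a power of $\log t$.

\begin{lemma}\label{rough}
We have $\Phi(R)\lambda_A\to\Lambda_1$, $\|\phi_A-f_R\|\to0$ and $\|\phi_A-f_R\|_1=o(R^{d/2})$. For each
fixed $a'>\varrho$,
\begin{equation}\label{roughbound}
\phi_A(x)\le C\Phi(\ell_0)F(x),\qquad|x|\ge a'R .
\end{equation}
\end{lemma}

\begin{proof}
Choose $a_1\in(\varrho,a)$. Let $0\le\chi\le1$ equal $1$ on $B(0,a_1R)$, vanish off $B(0,aR)$, and have
Lipschitz constant $C/R$. In each non-zero term of \eqref{IMS}, one point lies outside $B(0,a_1R)$. By
\eqref{Jsum}, Young's inequality and \eqref{gap}, the right side of \eqref{IMS} is at most
\[
C\Phi(R)^{-1}\big\|\phi\I_{\{|x|\ge a_1R\}}\big\|=o(1/\Phi(R)).
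\]
Also $\|\chi\phi\|\to1$. Thus $\Phi(R)(\lambda_A-\lambda)\to0$. Now \eqref{coerc} and \eqref{gap} give
$\|\phi_A-f_R\|\to0$.

Fix an integer $n$ such that $R^{-n\beta/2}\le N^{-d-\alpha}$ for all large $t$. Then fix
$\eps\in(0,1/2)$ with $(1-2\eps)^na'>\varrho$. Let $h(s)=\max_{|x|\ge s}\phi_A(x)$. For
$|x|\ge(1-2\eps)^{n-1}a'R$, we apply Lemma \ref{onejump} with
\[
U=D\setminus A,\qquad\ell=\ell_0,\qquad r=\eps|x|,\qquad\Gamma=\T\setminus B(x,2r).
\]
Its hypotheses hold by Lemma \ref{shape}. On $B(x,r)$ we have
$\bar J*(\phi_A\I_\Gamma)\le Cr^{-d-\alpha}\|\phi_A\|_1$. By \eqref{surv},
$\EE_x\int_0^\tau e^{\lambda_As}ds\le C\Phi(\ell_0)$. For large $t$, we therefore obtain
\[
h(s)\le C\Phi(\ell_0)\|\phi_A\|_1\,s^{-d-\alpha}+R^{-\beta/2}\,h\big((1-2\eps)s\big),
\qquad s\ge(1-2\eps)^{n-1}a'R .
\]
Iterate this $n$ times, starting from $s=|x|$, and use $h\le\|\phi_A\|_1$ at the last step. Since
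$|x|\le\sqrt dN$, the result is
\begin{equation}\label{selfb}
\phi_A(x)\le C\Phi(\ell_0)\|\phi_A\|_1\,|x|^{-d-\alpha},\qquad|x|\ge a'R .
\end{equation}
In particular, $\sum_{|x|\ge a'R}\phi_A(x)=o(\|\phi_A\|_1)$. By the Cauchy--Schwarz inequality,
$\sum_{|x|<a'R}|\phi_A-f_R|=o(R^{d/2})$. Hence $\|\phi_A\|_1\le CR^{d/2}$ and
$\|\phi_A-f_R\|_1=o(R^{d/2})$. Finally, \eqref{roughbound} follows from \eqref{selfb} and \eqref{F}.
\end{proof}

We now insert this bound into the one-jump formula to obtain the exact tail.

\begin{lemma}\label{tail}
Uniformly for $|x|\ge aR$, we have $g(x)\le C\Phi(\ell_0)$ and
\begin{equation}\label{tail1}
\phi(x)=\big(g(x)+o(1+g(x))\big)F(x).
\end{equation}
Uniformly for $x\in A$,
\begin{equation}\label{tail2}
(\bar J*\phi_A)(x)=\Big(1+o(1)+O\big(\Phi(\ell_0)\dist(x,\T\setminus A)^{-\alpha}\big)\Big)F(x).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\eps>0$ with $(1-\eps)a>\varrho$, and let $\Gamma=\T\setminus B(x,\eps|x|)$. This set contains the
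support of $f_R$. For $y\in B(x,b)$, it follows that
\[
\big|\big(\bar J*(\phi_A\I_\Gamma)\big)(y)-F(y)\big|\le C|x|^{-d-\alpha}\|\phi_A-f_R\|_1 .
\]
By Lemma \ref{rough} and \eqref{F},
\begin{equation}\label{far}
\bar J*(\phi_A\I_\Gamma)=(1+o(1))F(x)\ \text{ on }B(x,b),\qquad
\max_{\T\setminus\Gamma}\phi_A\le C\Phi(\ell_0)F(x).
\end{equation}
Since $\phi_A=0$ on $A$ and $\sum_{|z|\ge r}\bar J(z)\le Cr^{-\alpha}$, this proves \eqref{tail2}.

Next, apply Lemma \ref{onejump} with $U=D$, $\ell=\ell_0$, $r=b$ and the same $\Gamma$. Using \eqref{far}
with $A=\emptyset$, we get
\[
\phi(x)=(1+o(1))F(x)\,\EE_x\int_0^\tau e^{\lambda s}ds
+O\Big(\frac{\Phi(\ell_0)^2}{\Phi(b)}\Big)F(x).
\]
Here $\tau$ is the exit time in the definition of $g(x)$. By \eqref{surv}, $g(x)\le C\Phi(\ell_0)$ and
\[
0\le\EE_x\int_0^\tau e^{\lambda s}ds-g(x)
\le C\lambda\Phi(\ell_0)^2+C\Phi(\ell_0)e^{-c_0b/\Phi(\ell_0)} .
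\]
The errors tend to zero, because $\Phi(\ell_0)$ is at most a power of $\log t$. This gives \eqref{tail1}.
\end{proof}

Call $A_0\subset\R^d$ a \emph{test set} if it has positive distance from $0$ and is either a non-empty
finite union of half-open cubes or the complement of a ball centred at $0$. Put
\[
\Theta=tR^{-2\alpha}=(S/R)^{d+2\alpha}.
\]
The two lemmas combine into the main estimate of this section.

\begin{proposition}\label{avoid}
Fix a test set $A_0$, and let $s=s_t\in[R,R\vee S]$. Assume that $sA_0\subset\{|z|\ge aR\}$ for all
large $t$, and let $A=\{x\in\T:x/s\in A_0\}$. Then
\[
\Q^\cO(\cY_t\cap A=\emptyset)
=(1+o(1))\exp\Big(-(1+o(1))\,\bar g\,\Theta\int_{(s/R)A_0}w(z)^2\,dz\Big).
\]
\end{proposition}

\begin{proof}
By the min-max principle, $\lambda_2(D\setminus A)\ge\lambda_2(D)$. So \eqref{gap} and Lemma \ref{rough}
give $t(\lambda_2(D\setminus A)-\lambda_A)\ge cR^d$ and $\|\phi_A\|_1/\|\phi\|_1\to1$. By \eqref{M} and
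\eqref{Q},
\begin{equation}\label{ratio}
\Q^\cO(\cY_t\cap A=\emptyset)=(1+o(1))\,e^{-t(\lambda_A-\lambda)} .
\end{equation}
We have $H\phi_A=\lambda_A\phi_A$ on $D\setminus A$, and $H\phi_A=-\bar J*\phi_A$ on $A$. Thus the
identity $\langle\phi,H\phi_A\rangle=\lambda\langle\phi,\phi_A\rangle$ becomes
\begin{equation}\label{shift}
(\lambda_A-\lambda)\,\langle\phi,\phi_A\rangle=\sum_{x\in A}\phi(x)\,(\bar J*\phi_A)(x).
\end{equation}
Note that $\langle\phi,\phi_A\rangle\to1$.

Let $\Sigma=\sum_{x\in A}F(x)^2$. By \eqref{F}, $\Sigma\asymp R^ds^{-d-2\alpha}$ and
$F^2\le Cs^{-d}\Sigma$ on $A$. The boundary layer
\[
A'=\{x\in A:\dist(x,\T\setminus A)\le2\sqrt{ds}\}
\]
has $O(s^{d-1/2})$ points. Consequently,
\begin{equation}\label{layer}
\sum_{x\in A'}F(x)^2+\sum_{x\in A}F(x)^2\dist(x,\T\setminus A)^{-\alpha}
\le C\big(s^{-1/2}+s^{-\alpha/2}\big)\Sigma=o\big(\Phi(\ell_0)^{-2}\,\Sigma\big).
\end{equation}
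The $\ell_1$-tiles contained in $A$ cover $A\setminus A'$. By Lemma \ref{shape}, none of them is bad. So,
by \eqref{gmean}, the average of $g$ over each of them is $\bar g+o(1)$. By \eqref{F}, $F$ is constant on
each of them up to a factor $1+o(1)$. On $A'$ we use $g\le C\Phi(\ell_0)$ and \eqref{layer}. This shows
that
\[
\sum_{x\in A}g(x)F(x)^2=(\bar g+o(1))\Sigma .
\]
Insert \eqref{tail1} and \eqref{tail2} into \eqref{shift}. The last error term in \eqref{tail2}
contributes $o(\Sigma)$, by \eqref{roughbound} and \eqref{layer}. We conclude that
$\lambda_A-\lambda=(\bar g+o(1))\Sigma$.

It remains to evaluate $\Sigma$. For fixed $K$, (J) and \eqref{Jbar} give
$F(x)=(1+o(1))R^{-d/2-\alpha}w(x/R)$, uniformly for $aR\le|x|\le Ks$. The region $|x|>Ks$ contributes a
fraction $O(K^{-d-2\alpha})$ of $\Sigma$, and the same is true for the integral below. By Riemann sums,
\[
t\,\Sigma=(1+o(1))\,\Theta\int_{(s/R)A_0}w(z)^2\,dz .
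\]
Together with \eqref{ratio}, this proves the proposition.
\end{proof}

\section{Justification of Example \ref{ex}}\label{sec5}

Here $\beta=2$ and $\alpha_c=5/2$. Taylor's formula gives $\sigma=\frac16\sum_z|z|^2J(z)$. The radius
$\varrho$ minimizes $\sigma\pi^2r^{-2}+\frac43\pi\kappa r^3$, so $\varrho^5=\pi\sigma/(2\kappa)$. In
$B(0,\varrho)$ the ground state is
\[
f_*(z)=\frac{\sin(\pi|z|/\varrho)}{\sqrt{2\pi\varrho}\,|z|},\qquad\text{and so}\qquad
\|f_*\|_1^2=\frac{8\varrho^3}{\pi}.
\]
By \eqref{scales}, $R=t^{1/5}$ and $S^{3+2\alpha}=t^{8/5}$. Since $|\mathbb S^2|=4\pi$, the assertions
follow from Theorem \ref{main}.

\section{Proofs of main results}\label{sec6}

We first remove the periodicity. As before, the origin of $\T$ is placed at $x_*$.

\begin{lemma}\label{unfold}
With $\Q$-probability tending to one, $\cY_t\subset B(0,N/8)$ and $X_s-X_0=Y_s-Y_0$ in $\Z^d$ for all
$s\le t$. Moreover, the total variation distance between the law of $(X_s-X_0)_{s\le t}$ under $\Q$ and
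its law under $\mu_t$ tends to zero.
\end{lemma}

\begin{proof}
By Lemma \ref{good}, we may assume that $\cO$ is good. Apply Proposition \ref{avoid} with $s=R\vee S$ and
$A_0=\R^d\setminus B(0,K)$, where $K>2\varrho$. We have
$\Theta\int_{(s/R)A_0}w^2\le CK^{-d-2\alpha}$, with $C$ independent of $K$. Since $s=o(N)$ and $K$ is
arbitrary, $\Q^\cO(\cY_t\subset B(0,N/8))\to1$.

Call a jump of $X$ long if its length is at least $N/2$. For $x,y\in\T$, possibly equal, long jumps take
$Y$ from $x$ to $y$ at rate at most $CN^{-d-\alpha}$. Let $M_u=\sum_x\PP_x(\tau_D>u)$. By the L\'evy
system, the expected number of long jumps up to time $t$ under $\Q^\cO$ is at most
\[
CN^{-d-\alpha}M_t^{-1}\int_0^tM_uM_{t-u}\,du .
\]
We always have $M_u\le N^de^{-\lambda u}$. For $u\ge t/2$, the eigenfunction expansion and \eqref{gap}
give $M_u\asymp\|\phi\|_1^2e^{-\lambda u}$. So the expectation is at most $CtN^{-\alpha}$, which tends to
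zero.

Suppose that $\cY_t\subset B(0,N/8)$ and that there is no long jump. Then corresponding jumps of $X$ and
$Y$ are congruent modulo $N$ and differ by less than $N$. Hence they are equal, and the first assertion
follows.

Let $G$ be the event that the projection to $\T$ is injective on $\cR_t$. We have just shown that
$\Q(G)\to1$. Under $\Q$, the law of $X-X_0$ has density $e^{-\kappa|\cY_t|}/\bar Z_t$ with respect to
$\PP_0$, where $\bar Z_t=\EE_0[e^{-\kappa|\cY_t|}]\ge Z_t$. On $G$ we have $|\cY_t|=|\cR_t|$. Thus
$\mu_t(E)\ge\Q(E\cap G)$ for every event $E$ determined by $(X_s-X_0)_{s\le t}$. The total variation
distance is therefore at most $1-\Q(G)$.
\end{proof}

The recentred path $(X_s-m_t)_{s\le t}$ is unchanged by translations of $X$. By Lemmas \ref{good} and
\ref{unfold}, it suffices to study $Y$ under $\Q^\cO$ along sequences of good configurations.

\begin{proof}[Proof of Theorem $\ref{bulk}$]
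Let $\delta>0$ be fixed and $u\ge\delta t$. By \eqref{gap},
\[
\PP_x(Y_u=y,\ \tau_D>u)=e^{-\lambda u}\big(\phi(x)\phi(y)+O(e^{-cR^d})\big).
\]
Hence, for fixed $0<s_1<s_2<1$, the law of $(Y_0,Y_{s_1t},Y_{s_2t},Y_t)$ under $\Q^\cO$ is within $o(1)$
in total variation of
\[
\frac{\phi}{\|\phi\|_1}\otimes\phi^2\otimes\phi^2\otimes\frac{\phi}{\|\phi\|_1}.
\]
By Lemma \ref{rough} with $A=\emptyset$, these four points, divided by $R$, converge in law to
independent vectors with densities $f_*/\|f_*\|_1$, $f_*^2$, $f_*^2$ and $f_*/\|f_*\|_1$. Computing the
first two moments by dominated convergence, we find that
\[
\frac1t\int_0^th(Y_s/R)\,ds\to\int h\,f_*^2\,dz\qquad\text{in probability}
\]
for every bounded continuous $h$. Each marginal of $f_*^2$ has the unique median $0$. So the
coordinatewise median of the occupation measure of $Y$ is $o(R)$ in probability. This proves (2) and (3).
Together with Proposition \ref{cover}, it also proves (1).
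\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
Since $\Theta=R^{d-2\alpha}\Phi(R)$, we have $\Theta\to0$ in case (1), $\Theta=1$ in case (2), and
$\Theta\to\infty$ in case (3). In cases (1) and (2), put $s=R$ and $\mathcal C=\overline{B(0,\varrho)}$.
In case (3), put $s=S$ and $\mathcal C=\{0\}$. In case (1), let $\Pi=\emptyset$. By the previous proof,
the median is at distance $o(R)$ from the origin of $\T$ in probability, and $Y_0/R$ is tight. It is
therefore enough to show that $\cY_t/s$ converges in law to $\mathcal C\cup\Pi$.

Let $A_0$ be a test set at positive distance from $\mathcal C$. Since
$w(z)\sim\|f_*\|_1|z|^{-d-\alpha}$ as $|z|\to\infty$, in case (3) we have
\[
\Theta\int_{(S/R)A_0}w(z)^2\,dz\to\|f_*\|_1^2\int_{A_0}|z|^{-2d-2\alpha}\,dz .
\]
Thus, in all three cases, Proposition \ref{avoid} gives
\begin{equation}\label{void}
\Q^\cO\big((\cY_t/s)\cap A_0=\emptyset\big)\to\operatorname{Prob}(\Pi\cap A_0=\emptyset).
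\end{equation}
Taking for $A_0$ the complement of a large ball, we see that $\max_{x\in\cY_t}|x|/s$ is tight.

Partition $\R^d$ into half-open cubes of side $\delta$. For a compact set $L$, let $[L]_\delta$ be the
union of $\mathcal C$ and the closures of those cubes which meet $L$ and have positive distance from
$\mathcal C$. By \eqref{void}, inclusion--exclusion and tightness, $[\cY_t/s]_\delta$ converges in law to
$[\mathcal C\cup\Pi]_\delta$.

If every point of $\mathcal C$ is within distance $\delta$ of $L$, then the Hausdorff distance between
$L$ and $[L]_\delta$ is at most $\sqrt d\,\delta$. This condition holds for $L=\mathcal C\cup\Pi$. By
Proposition \ref{cover}, it holds for $L=\cY_t/s$ with probability tending to one. Letting $\delta\to0$
proves the three convergence statements. Formula \eqref{frechet} follows by integrating the intensity of
$\Pi$ over $\{|z|>u\}$.
\end{proof}

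\end{document}
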